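\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\no}{\mathbf{No}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\m}{\mathfrak m}
\newcommand{\M}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\cO}{\mathcal O}
\newcommand{\lm}{\operatorname{lm}}
\newcommand{\Hahn}[1]{\R(\!(#1)\!)}
\newcommand{\Hb}[1]{\R(\!(#1)\!)_{\mathrm b}}
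\newcommand{\te}{\mathsf e}
\newcommand{\tp}{\mathsf p}
\newcommand{\tb}{\mathsf b}
\newcommand{\tg}{\mathsf g}

\title{On the transseries and Conway's omega-map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the ordered field of transseries is isomorphic to the field of surreal numbers whose Conway normal form has finite height. Conway's map thus yields an isomorphism between the additive group and the value group, and this isomorphism has a universal property. We also classify the convex valuations of the transseries, and we show that the value group is isomorphic to the additive group in every non-archimedean subfield closed under $\exp$, $\log$ and the substitutions $\x\mapsto e^{\x}$, $\x\mapsto\log\x$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

An ordered field is an \emph{omega-field} if its additive group is isomorphic, as an ordered group, to the value group of its natural valuation. When the value group is realized as a group of monomials, such an isomorphism is called an \emph{omega-map}. The model example is Conway's map $a\mapsto\omega^a$ on the field $\no$ of surreal numbers \cite{Conway}. The notion was introduced, for real closed fields, by Berarducci, Kuhlmann, Mantova and Matusinski \cite{BKMM}, who related it to exponentiation in the $\kappa$-bounded Hahn fields of \cite{KS}.

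Berarducci and Freni \cite{BF} proved that the field $\T$ of LE-transseries \cite{DMM01} is an omega-field. Their omega-map is assembled from several auxiliary choices, and its link with Conway's map is an analogy: the usual copy of $\T$ inside $\no$ \cite{BM} is not closed under $a\mapsto\omega^a$ (Remark~\ref{rem:usual}).

Our main result (Theorem~\ref{thm:main}) is that, on a different copy of $\T$, Conway's map itself is an omega-map. Consider the subfields of $\no$ given by
\[
\F_0=\R,\qquad \F_{n+1}=\Hahn{\omega^{\F_n}},\qquad \F=\bigcup_n\F_n .
\]
We show that there is an isomorphism of ordered fields $\T\cong\F$ which preserves monomials and infinite sums and sends the variable $\x$ to $\omega$. With the resulting omega-map, $\T$ is an initial object: it has a unique sum-preserving embedding, commuting with the omega-maps, into each of the omega-fields of series studied in \cite{BKMM} and \cite[\S9]{BF} (Corollary~\ref{cor:initial}).

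The method applies to all convex valuations of $\T$. We prove that there are exactly seven of them up to field automorphisms, and that for each of them the value group is isomorphic to $(\T,+,<)$ or the residue field is isomorphic to $\T$ (Theorem~\ref{thm:valuations}). The theorem of \cite{BF} is the case in which the residue field is $\R$.

In the last section we extend that theorem to other fields. Every non-archimedean subfield of $\T$ closed under $\exp$, $\log$ and the substitutions $\x\mapsto e^\x$, $\x\mapsto\log\x$ is an omega-field (Corollary~\ref{cor:subfields}). This covers the grid-based transseries, the differentially algebraic transseries, and the Hardy fields of $\R_{\exp}$ and $\R_{\mathrm{an},\exp}$. By contrast, the larger field of EL-series is not an omega-field (Proposition~\ref{prop:EL}).

\medskip
The proofs run as follows. As in \cite{BKMM,BF}, we obtain isomorphisms of groups of series from order isomorphisms between their monomials, and as in \cite{BF} we keep track of a notion of bounded set. The new observation is that the chain of transmonomials is saturated relative to its bounded subsets: all the cuts of one bounded set are filled within another. A back-and-forth argument in the style of Cantor and Hausdorff, moving a whole bounded set at each step, then characterizes this chain up to isomorphism. The chain $\F$ satisfies the same characterization. Iterations of the Hahn construction like the one defining $\F$, but of transfinite length, occur in \cite{KS} and \cite[\S3.1]{BKMM}.

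The result on subfields has an independent proof. We split the additive group and the value group into $\Z$ many copies of one ordered group, adapting the proof of Kulikov's criterion for direct sums of cyclic groups \cite[\S17]{Fuchs}. For $\T$ itself, a different splitting over $\Z$ is used in \cite[\S5]{BF}. Neither proof relies on the main theorem of \cite{BF}.

\section{Hahn fields}

A \emph{chain} is a totally ordered set. For a chain $\Gamma$, let $\Hahn\Gamma$ be the ordered $\R$-vector space of series $f=\sum_{i<\alpha}r_i\gamma_i$, where $\alpha$ is an ordinal, $r_i\in\R$, and $(\gamma_i)$ is strictly decreasing in $\Gamma$. The largest element of the support of $f\neq0$ is written $\lm(f)$, and its coefficient gives the sign of $f$. If $\Gamma$ is a multiplicative ordered abelian group, $\Hahn\Gamma$ is an ordered field.

In an ordered abelian group, $f\preceq g$ means that $|f|\le n|g|$ for some $n\in\N$. The relations $\asymp$ and $\prec$ are derived from $\preceq$ as usual. The value group of an ordered field $K$ is $vK=K^{>0}/\{f>0:f\asymp1\}$, with the quotient order.

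\begin{defn}
A \emph{filtered chain} is a chain $X$ with an increasing sequence $(X_n)_{n\in\N}$ of subsets whose union is $X$. A subset of $X$ is \emph{bounded} if it is contained in some $X_n$; the word will always have this meaning. A map is bounded if it sends bounded sets to bounded sets, and a bijection is \emph{bi-bounded} if it and its inverse are bounded. Subsets of $X$ are filtered by intersection. We put
\[
\Hb X=\bigcup_n\Hahn{X_n},
\]
filtered by the subspaces $\Hahn{X_n}$.
\end{defn}

The bounded sets form a bornology in the sense of \cite[\S6]{BF}.

\begin{rem}\label{rem:induced}
A bi-bounded order isomorphism $\phi:X\to Y$ induces a bi-bounded isomorphism of ordered $\R$-vector spaces
\[
\phi_*:\Hb X\to\Hb Y,\qquad \sum r_i\gamma_i\mapsto\sum r_i\phi(\gamma_i).
\]
If $X,Y$ are ordered abelian groups filtered by subgroups and $\phi$ is also a group isomorphism, then $\phi_*$ is an isomorphism of ordered fields.
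\end{rem}

\begin{defn}
A \emph{cut} of a chain $Y$ is a pair $(A,B)$ with $Y=A\cup B$ and $A<B$. We allow $A$ or $B$ to be empty. Given subsets $Y,Z$ of a chain, we say that $Z$ \emph{fills} $Y$ if for every cut $(A,B)$ of $Y$ there is $z\in Z$ with $A<z<B$.
\end{defn}

A cut of a subset of $Y$ extends to a cut of $Y$. Hence a set which fills $Y$ also fills its subsets. The next lemma is a form of the classical maximality of Hahn groups.

\begin{lemma}\label{lem:cuts}
If $\Gamma\subseteq\Gamma'$ and $\Gamma'$ fills $\Gamma$, then $\Hahn{\Gamma'}$ fills $\Hahn\Gamma$.
\end{lemma}
\begin{proof}
Let $(A,B)$ be a cut of $V=\Hahn\Gamma$. Make $V\oplus\R y$ an ordered $\R$-vector space extending $V$, with $A<y<B$. We recursively choose terms $r_i\gamma_i$ so that $f_\alpha=\sum_{i<\alpha}r_i\gamma_i$ satisfies $y-f_\alpha\prec\gamma_i$ for all $i<\alpha$. If $y-f_\alpha\asymp\gamma$ for some $\gamma\in\Gamma$, put $\gamma_\alpha=\gamma$ and take $r_\alpha\in\R$ with $y-f_\alpha-r_\alpha\gamma\prec\gamma$. The condition persists at a limit $\alpha$, since
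\[
y-f_\alpha=(y-f_{i+1})-(f_\alpha-f_{i+1})\prec\gamma_i\qquad(i<\alpha).
\]
The $\gamma_i$ are strictly decreasing, so the recursion stops. This gives $f\in V$ such that $y-f\not\asymp\gamma$ for all $\gamma\in\Gamma$.

Choose $\gamma'\in\Gamma'$ with
\[
\{\gamma\in\Gamma:\gamma\prec y-f\}<\gamma'<\{\gamma\in\Gamma:\gamma\succ y-f\},
\]
and put $z=f\pm\gamma'$, using the sign of $y-f$. Let $g\in V$. If $g\neq f$ and $\lm(f-g)>\gamma'$, then $y-g$ and $z-g$ both have the sign of $f-g$. Otherwise they both have the sign of $y-f$. Hence $A<z<B$.
\end{proof}

A chain is \emph{short} if all its well-ordered and reverse well-ordered subsets are countable. The following goes back to Esterle \cite{Esterle}.

\begin{fact}[{\cite[Lemma 5.16]{AD}}]\label{fact:short}
The chain $\R$ is short, and if $\Gamma$ is short then so is $\Hahn\Gamma$.
\end{fact}

We shall distinguish ordered groups by means of the following invariant.

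\begin{defn}
A subgroup $D$ of an ordered abelian group $V$ is \emph{discrete in $V$} if there is $\varepsilon\in V^{>0}$ with $|d|\ge\varepsilon$ for all non-zero $d\in D$. We call $V$ \emph{$\sigma$-discrete} if it is the union of an increasing sequence of subgroups discrete in $V$.
\end{defn}

\begin{lemma}\label{lem:baire}
Let $(\gamma_k)_{k\in\N}$ be strictly decreasing and coinitial in $\Gamma$. Let $V\subseteq\Hahn\Gamma$ be a subgroup containing all the series $\sum_kr_k\gamma_k$. Then $V$ is not $\sigma$-discrete.
\end{lemma}
\begin{proof}
Identify the set $Q$ of these series with $\R^\N$, and give it the product of the discrete topologies. It is completely metrizable and has no isolated points. If $D$ is discrete in $V$, then for some $k$ no non-zero element of $D$ is $\preceq\gamma_k$. An element of $Q\cap D$ is therefore determined by its first $k$ coefficients, so $Q\cap D$ is nowhere dense in $Q$. By Baire's theorem, countably many such sets cannot cover $Q$.
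\end{proof}

\section{Transseries}

Let $\M$ be the group of LE-transmonomials, so that $\T\subseteq\Hahn\M$, and let $\T^\uparrow=\T\cap\Hahn{\M^{>1}}$. Define $\x_k$ for $k\in\Z$ by $\x_0=\x$ and $\x_{k+1}=\exp(\x_k)$. Below, $\lambda$ ranges over the $\x_k$. We need only the following part of the construction of $\T$.

\begin{fact}[{\cite{DMM01}; see \cite[\S\S3, 4, 8]{BF}}]\label{fact:T}
The map $\exp:\T\to\T^{>0}$ is an isomorphism of ordered groups, $\exp(\T^\uparrow)=\M$, and $\x_k^r\prec\x_{k+1}$ for all $r\in\R$. The formulas
\[
\fN_{0,\lambda}=\lambda^\R,\qquad \fN_{n+1,\lambda}=\lambda^\R\exp\big(\Hahn{\fN_{n,\lambda}^{>1}}\big)
\]
define subgroups of $\M$ with the following properties.
\begin{enumerate}
\item $\fN_{n,\lambda}\subseteq\fN_{n+1,\lambda}\cap\fN_{n+1,\log\lambda}$.
\item $\M=\bigcup_{n,\lambda}\fN_{n,\lambda}$ and $\T=\bigcup_{n,\lambda}\Hahn{\fN_{n,\lambda}}$.
\item $\lambda^\R$ is convex in $\fN_{n,\lambda}$, and $\fN_{n,\x_k}<\x_{k+n+1}$.
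\item The substitution $\x\mapsto e^\x$ is an automorphism $S$ of the ordered field $\T$. It is $\R$-linear, commutes with $\exp$ and infinite sums, and maps $\fN_{n,\lambda}$ onto $\fN_{n,\exp\lambda}$.
\end{enumerate}
\end{fact}

We filter $\M$ by the subgroups $\fN_{2k,\x_{-k}}$, $k\in\N$. By (1), a set is bounded exactly when it lies in some $\fN_{n,\lambda}$. Thus
\[
\T=\Hb\M,\qquad\T^\uparrow=\Hb{\M^{>1}},
\]
and $S$ is bi-bounded. Put $\Gamma_{n,\lambda}=\{\log\lambda\}\cup\fN_{n,\lambda}^{>1}$. By (3), $\log\lambda$ is the least element of this chain. The definition of $\fN_{n+1,\lambda}$ reads
\begin{equation}\label{eq:step}
\fN_{n+1,\lambda}=\exp\big(\Hahn{\Gamma_{n,\lambda}}\big),
\end{equation}
so $\exp:\T^\uparrow\to\M$ is bi-bounded.

\begin{rem}\label{rem:size}
By (3), for each bounded $Y\subseteq\M$ there is $k\in\N$ with
\[
\x_k^{-1}<Y<\x_k\qquad\text{and}\qquad\x_{-k}<Y^{>1}.
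\]
In particular $(\T,+,<)$ is $\sigma$-discrete.
\end{rem}

\section{Generic chains}

In this section we describe a filtered chain which is unique up to bi-bounded isomorphism.

\begin{defn}
Let $C_0=\R$ and $C_{n+1}=\Hahn{C_n}$, viewed as chains. A chain has \emph{finite height} if it embeds in some $C_n$. A filtered chain $X$ is \emph{generic} if the following hold.
\begin{enumerate}
\item[(G1)] Every bounded subset of $X$ has finite height.
\item[(G2)] For every bounded $Y\subseteq X$ and every chain $C$ of finite height, there is a bounded $Z\subseteq X$ such that, for every cut $(A,B)$ of $Y$, the chain $C$ embeds in $\{z\in Z:A<z<B\}$.
\end{enumerate}
\end{defn}

It is essential in (G2) that $Z$ does not depend on the cut. Note that chains of finite height are short, by Fact~\ref{fact:short}.

\begin{prop}\label{prop:unique}
Let $X$ and $X'$ be generic. Every order isomorphism between a bounded subset of $X$ and a bounded subset of $X'$ extends to a bi-bounded order isomorphism $X\to X'$. In particular $X$ and $X'$ are bi-boundedly isomorphic.
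\end{prop}
\begin{proof}
Let $p:Y\to Y'$ be an order isomorphism between bounded subsets, and let $W\supseteq Y$ be bounded in $X$. By (G1), $W$ has finite height. Apply (G2) in $X'$ to $Y'$ and $C=W$, obtaining a bounded set $Z'$.

The set $W\setminus Y$ is the disjoint union of the sets $\{w\in W:A<w<B\}$, where $(A,B)$ ranges over the cuts of $Y$. Embed each of them in the corresponding set $\{z\in Z':p(A)<z<p(B)\}$. Two distinct cuts are separated by an element of $Y$. Hence the union of $p$ with these embeddings is an order embedding of $W$ in the bounded set $Y'\cup Z'$.

Using this step alternately in the two directions, we get order isomorphisms $p\subseteq p_0\subseteq p_1\subseteq\cdots$ between bounded subsets, such that the domain of $p_n$ contains $X_n$ and its range contains $X'_n$. Their union is a bi-bounded order isomorphism $X\to X'$.
\end{proof}

\begin{lemma}\label{lem:criterion}
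A filtered chain $X$ satisfies \textup{(G2)} provided that:
\begin{enumerate}
\item[(a)] every bounded set is filled by a bounded set;
\item[(b)] for every bounded $Y$ and every $n$, there is a bounded $Z$ such that $C_n$ embeds in $Z\cap(a,b)$ whenever $a<b$ are in $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given a bounded $Y$, choose bounded sets $Y\subseteq Y'\subseteq Y''$ such that $Y'$ fills $Y$ and $Y''$ fills $Y'$. For a cut $(A,B)$ of $Y$, take $a\in Y'$ with $A<a<B$. Then take $b\in Y''$ in the cut of $Y'$ immediately above $a$. We have $A<a<b<B$, so it suffices to apply (b) to $Y''$.
\end{proof}

\begin{lemma}\label{lem:convex}
Let $X$ be generic.
\begin{enumerate}
\item If $A<B$ are bounded subsets of $X$, there is $z\in X$ with $A<z<B$.
\item If $U\subseteq X$ is convex and non-empty, and no bounded subset of $U$ is cofinal or coinitial in $U$, then $U$ is generic.
\item For $a\in X$, the interval $(a,+\infty)$ is generic.
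\end{enumerate}
\end{lemma}
\begin{proof}
For (1), apply (G2) to $A\cup B$. In (2), condition (G1) is inherited. To check (G2) for a bounded $Y\subseteq U$, we may assume $Y\neq\emptyset$. Choose $u,u'\in U$ with $u<Y<u'$, and apply (G2) in $X$ to $Y\cup\{u,u'\}$. A cut $(A,B)$ of $Y$ gives the cut $(A\cup\{u\},B\cup\{u'\})$, and all elements lying in the latter belong to $U$. Finally, (3) follows from (1) and (2).
\end{proof}

\section{The chain of monomials is generic}

\begin{lemma}\label{lem:height}
Each $\fN_{n,\lambda}$ embeds in $C_n$ as a chain. Conversely, each $C_n$ is isomorphic to a bounded subset of $\M^{>1}$.
\end{lemma}
\begin{proof}
We have $\fN_{0,\lambda}\cong\R$. The chain $\Gamma_{n,\lambda}$ embeds in $\fN_{n,\lambda}$, by sending $\log\lambda$ to $1$ and fixing the other elements. The first claim now follows from \eqref{eq:step} by induction.

For the second claim, Remark~\ref{rem:size} shows that any bounded subset of $\M$ can be moved into $\M^{>1}$ by multiplying by a suitable $\x_k$. So it is enough to find a bounded copy of $C_n$ in $\M$. For $n=0$ take $\x^\R$. If $P\subseteq\M^{>1}$ is a bounded copy of $C_n$, then $\exp(\Hahn P)$ is a bounded copy of $C_{n+1}$.
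\end{proof}

\begin{lemma}\label{lem:fill}
Every bounded subset of $\M$ is filled by a bounded subset of $\M$.
\end{lemma}
\begin{proof}
It suffices to treat $\fN_{n,\lambda}$, and we use induction on $n$. The group $\lambda^\R$ is filled by the bounded set
\[
\{e^{\lambda},e^{-\lambda}\}\cup\{\lambda^r(\log\lambda)^{\pm1}:r\in\R\}.
\]
Suppose that a bounded set $Z$ fills $\fN_{n,\lambda}$, and put
\[
\Gamma'=\Gamma_{n,\lambda}\cup Z^{>1}\cup\{\log\log\lambda,\ (\log\lambda)^2\}.
\]
This is a bounded subset of $\M^{>1}$. We claim that it fills $\Gamma_{n,\lambda}$. Let $(A,B)$ be a cut of $\Gamma_{n,\lambda}$. If $A=\emptyset$, take $\log\log\lambda$. If $A=\{\log\lambda\}$, take $(\log\lambda)^2$, which is below $\fN_{n,\lambda}^{>1}$ by Fact~\ref{fact:T}(3). Otherwise $A$ meets $\fN_{n,\lambda}^{>1}$, and we take an element of $Z$ in the cut $(\fN_{n,\lambda}\setminus B,B)$.

By Lemma~\ref{lem:cuts} and \eqref{eq:step}, the bounded set $\exp(\Hahn{\Gamma'})$ fills $\fN_{n+1,\lambda}$.
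\end{proof}

\begin{prop}\label{prop:Mgeneric}
The filtered chains $\M$ and $\M^{>1}$ are generic.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:convex}(3) it suffices to consider $\M$. Lemma~\ref{lem:height} gives (G1), and Lemma~\ref{lem:fill} gives condition (a) of Lemma~\ref{lem:criterion}.

For condition (b), we may assume that $Y$ is a bounded subgroup. Choose $k$ with $\x_{-k}<Y^{>1}$. Let $P\subseteq\M^{>1}$ be a bounded copy of $C_n$, and choose $j$ with $P<\x_j$. Then $P'=S^{-j-k}(P)$ is a bounded copy of $C_n$ inside $(1,\x_{-k})$. For $a<b$ in $Y$ we have $b/a>\x_{-k}$, so $aP'\subseteq(a,b)$. The bounded set $Z=YP'$ is as required.
\end{proof}

\section{The isomorphism with a field of surreal numbers}

\begin{fact}[{\cite[Ch.~3]{Conway}, \cite[Ch.~5]{Gonshor}}]
The map $a\mapsto\omega^a$ is an embedding of ordered groups $(\no,+)\to(\no^{>0},\cdot)$, and $\omega^1=\omega$. Conway's normal form identifies $\no$ with the ordered field of all series $\sum_{i<\alpha}r_i\omega^{a_i}$, where $\alpha$ is an ordinal, $r_i\in\R$, and $(a_i)$ is strictly decreasing in $\no$.
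\end{fact}

\begin{defn}
Let $\F_{-1}=\{0\}$ and $\F_{n+1}=\Hahn{\omega^{\F_n}}$, so that $\F_0=\R$. By induction, $\F_0\subseteq\F_1\subseteq\cdots$ are subfields of $\no$. Let $\F$ be their union. We filter $\F$ by the $\F_n$, and $\omega^\F$ by the $\omega^{\F_n}$.
\end{defn}

Thus $\F=\Hb{\omega^\F}$, with the same bounded sets on both sides, and $a\mapsto\omega^a$ is a bi-bounded isomorphism of ordered groups $\F\to\omega^\F$.

\begin{prop}\label{prop:Fgeneric}
The filtered chain $\F$ is generic.
\end{prop}
\begin{proof}
We have $\F_n\cong C_n$ as chains, which gives (G1). Since $\R$ fills $\{0\}$, Lemma~\ref{lem:cuts} shows inductively that $\F_{n+1}$ fills $\F_n$. If $m\ge n$ and $a<b$ are in $\F_m$, then
\[
t\mapsto\frac{a+b}2+\frac{b-a}2\cdot\frac t{1+|t|}
\]
embeds $\F_n$ in $\F_m\cap(a,b)$. Now apply Lemma~\ref{lem:criterion}.
\end{proof}

We say that a map $j$ between fields of series \emph{preserves sums} if $j(\sum r_i\m_i)=\sum r_ij(\m_i)$ for every series in its domain.

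\begin{thm}\label{thm:main}
There is a bi-bounded isomorphism of ordered fields $\iota:\T\to\F$ which preserves sums, maps $\M$ onto $\omega^\F$, and sends $\x^r$ to $\omega^r$ for all $r\in\R$. Consequently
\[
\Omega(f)=\iota^{-1}\big(\omega^{\iota(f)}\big)
\]
defines a bi-bounded omega-map $\Omega:\T\to\M$ with $\Omega(r)=\x^r$ for $r\in\R$.
\end{thm}
\begin{proof}
By Propositions~\ref{prop:unique}, \ref{prop:Mgeneric} and~\ref{prop:Fgeneric}, there is a bi-bounded order isomorphism $\phi:\M^{>1}\to\F$ with $\phi(\log\x)=0$. Put $\theta(\m)=\omega^{\phi(\m)}$. By Remark~\ref{rem:induced}, we obtain a bi-bounded isomorphism of ordered groups
\[
\theta_*:\T^\uparrow=\Hb{\M^{>1}}\longrightarrow\Hb{\omega^\F}=\F,
\]
and $\theta_*(r\log\x)=r$. Therefore
\[
\psi:\M\to\omega^\F,\qquad\psi(\m)=\omega^{\theta_*(\log\m)},
\]
is a bi-bounded isomorphism of ordered groups with $\psi(\x^r)=\omega^r$. By Remark~\ref{rem:induced} again, $\iota=\psi_*$ has the required properties.
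\end{proof}

\begin{cor}\label{cor:initial}
Let $\fN$ be an ordered abelian group, let $K$ be a subfield of $\Hahn\fN$, and let $\Omega':K\to\fN$ be an isomorphism of ordered groups. Assume one of the following.
\begin{enumerate}
\item[(a)] $K$ consists of the series with support of cardinality $<\kappa$, where $\kappa$ is regular and uncountable.
\item[(b)] $K=\bigcup_{\fN'\in\mathcal N}\Hahn{\fN'}$ for a directed family $\mathcal N$ of subgroups covering $\fN$, and $\Omega'$ maps each $\Hahn{\fN'}$ into a member of $\mathcal N$.
\end{enumerate}
Then there is exactly one map $j:\T\to K$ which preserves sums and satisfies $j\circ\Omega=\Omega'\circ j$. It is an embedding of ordered fields.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:main} we may replace $(\T,\Omega)$ by $\F$ with Conway's map. The conditions on $j$ amount to
\begin{equation}\label{eq:j}
j\Big(\sum r_i\omega^{a_i}\Big)=\sum r_i\,\Omega'(j(a_i)),
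\end{equation}
which determines $j$ on each $\F_n$ by induction.

For existence, let $j_{-1}$ be the zero map on $\F_{-1}$. Suppose that $j_n:\F_n\to K$ is an embedding of ordered groups. Then $\omega^a\mapsto\Omega'(j_n(a))$ embeds the ordered group $\omega^{\F_n}$ in $\fN$, so it induces an embedding of ordered fields $j_{n+1}:\F_{n+1}\to\Hahn\fN$. In case (a), the image lies in $K$ because $\F_n$ is short, so that all supports are countable. In case (b), induction shows that the image lies in $\Hahn{\fN'}$ for some $\fN'\in\mathcal N$. By induction $j_{n+1}$ extends $j_n$, and the union of the $j_n$ satisfies \eqref{eq:j}.
\end{proof}

The pair $(\T,\Omega)$ itself satisfies (b). Hence the universal property determines $\Omega$, among the bounded omega-maps of $\T$, up to conjugation by a unique sum-preserving automorphism.

\begin{rem}\label{rem:usual}
For Gonshor's logarithm on $\no$, the $n$-th iterated logarithm of $\omega$ is $\omega^{\omega^{-n}}$ \cite[Ch.~10]{Gonshor}. The positive infinite number $\omega^{\omega^{-\omega}}\in\F_3$ is smaller than all of these. So it does not belong to the usual copy of $\T$ in $\no$, although $-\omega$ does, and that copy is not closed under Conway's map. For the same reason, $\iota$ cannot commute with the exponentials.
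\end{rem}

\section{Convex valuations}

In this section $X=\M^{>1}$. Automorphisms of $\T$ are field automorphisms; they preserve the order because $\T$ is real closed. They need not respect the derivation, unlike those determined in \cite{ADH26}.

The convex valuation rings $O$ of $\T$, including $\T$ itself, correspond bijectively to the convex subgroups $\Delta$ of $\M$. Here $O$ consists of the transseries dominated by some element of $\Delta$. The convex subgroups of $\T^\uparrow$ are the spaces $\Hb L$, for $L$ an initial segment of $X$. Thus the rings $O$ correspond to the cuts $(L,U)$ of $X$, through $\Delta=\exp(\Hb L)$. The value group of $O$ is $\M/\Delta\cong\Hb U$, and its residue field is $\Hb\Delta$.

\begin{defn}
A final segment $U$ of $X$ has type
\begin{itemize}
\item[$\te$] if it is empty;
\item[$\tp$] if it has a minimum;
\item[$\tb$] if it is non-empty, has no minimum, and has a bounded coinitial subset;
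\item[$\tg$] otherwise.
\end{itemize}
The type of an initial segment is defined dually, using maxima and cofinal subsets. The type of a cut $(L,U)$ is the pair formed by the types of $L$ and $U$.
\end{defn}

Bounded sets are short. Hence a final segment of type $\tb$ contains a bounded, strictly decreasing, coinitial sequence indexed by $\N$, and dually for initial segments.

\begin{lemma}\label{lem:types}
The types of the cuts of $X$ are exactly the seven pairs with at least one entry equal to $\tg$.
\end{lemma}
\begin{proof}
Suppose that neither entry is $\tg$. Then there are bounded sets $A$ cofinal in $L$ and $B$ coinitial in $U$, possibly empty. Lemma~\ref{lem:convex}(1) gives $z$ with $A<z<B$. This $z$ lies in neither $L$ nor $U$, a contradiction.

It follows that the final segments $X$, $[\x,+\infty)$, $(\x,+\infty)$ and $\emptyset$ give cuts of types $(\te,\tg)$, $(\tg,\tp)$, $(\tp,\tg)$ and $(\tg,\te)$. The final segment generated by $\{\x^{1/k}:k\ge1\}$ gives $(\tg,\tb)$. The initial segment generated by $\{\x^k:k\ge1\}$ gives $(\tb,\tg)$.

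For $(\tg,\tg)$, let $(X_k)$ be the filtration of $X$. Choose
\[
a_0<a_1<\cdots<b_1<b_0\qquad\text{with}\qquad[a_k,b_k]\cap X_k=\emptyset.
\]
This is possible by (G2): take $a_0<b_0$ in one cut of $X_0$, and $a_{k+1}<b_{k+1}$ in the cut of $X_{k+1}\cup\{a_k,b_k\}$ immediately above $a_k$. Then $L=\bigcup_k(-\infty,a_k]$ and $U=\bigcup_k[b_k,+\infty)$ form a cut of $X$. Since $L\cap X_k<a_k$ and $U\cap X_k>b_k$, both have type $\tg$.
\end{proof}

\begin{lemma}\label{lem:segments}
Initial and final segments of type $\tg$ are generic. Two final segments of the same type are bi-boundedly order isomorphic, and the same holds for initial segments.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:convex}(1), no bounded subset of $X$ is cofinal or coinitial in $X$. So segments of type $\tg$ are generic by Lemma~\ref{lem:convex}(2), and they are isomorphic by Proposition~\ref{prop:unique}.

Two final segments of type $\tp$, or two of type $\tb$, have order isomorphic bounded coinitial subsets, namely singletons or decreasing sequences. By Proposition~\ref{prop:unique}, an isomorphism between these subsets extends to a bi-bounded automorphism of $X$. This automorphism maps one segment onto the other. Initial segments are treated dually.
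\end{proof}

\begin{thm}\label{thm:valuations}
Let $O$ be a convex valuation ring of $\T$, with cut $(L,U)$.
\begin{enumerate}
\item The value group of $O$ is isomorphic to $(\T,+,<)$ if and only if $U$ has type $\tg$.
\item The residue field of $O$ is isomorphic to $\T$ if and only if $L$ has type $\tg$.
\item Two convex valuation rings are conjugate under an automorphism of $\T$ if and only if their cuts have the same type.
\end{enumerate}
In particular there are exactly seven conjugacy classes, and in each of them at least one of the isomorphisms in \textup{(1)} and \textup{(2)} holds.
\end{thm}
\begin{proof}
If $U$ has type $\tg$, it is bi-boundedly isomorphic to $\M$, by Lemma~\ref{lem:segments} and Propositions~\ref{prop:unique} and~\ref{prop:Mgeneric}. Hence $\Hb U\cong\Hb\M=\T$ as ordered groups.

If $L$ has type $\tg$, there is likewise a bi-bounded order isomorphism $\phi:L\to X$. Then $\exp\circ\,\phi_*\circ\log$ is a bi-bounded isomorphism of ordered groups $\Delta\to\M$. Hence $\Hb\Delta\cong\T$ as ordered fields.

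Next, the value group $\Hb U$ determines the type of $U$. It is trivial exactly for type $\te$, and it has a smallest non-zero archimedean class exactly for type $\tp$. It is $\sigma$-discrete for type $\tg$, being isomorphic to $\T$. It is not $\sigma$-discrete for type $\tb$, by Lemma~\ref{lem:baire}.

Similarly, the residue field determines the type of $L$. It is real closed, so its order is determined. Its natural value group $\Delta\cong\Hb L$ is trivial exactly for type $\te$, and has a largest non-zero archimedean class exactly for type $\tp$. For type $\tg$, the additive group of the residue field is $\sigma$-discrete. For type $\tb$, take a bounded, strictly increasing, cofinal sequence $(\ell_k)$ in $L$. Then $(e^{-\ell_k})$ is bounded, strictly decreasing and coinitial in $\Delta$. So $\Hb\Delta$ is not $\sigma$-discrete, by Lemma~\ref{lem:baire}.

This proves (1), (2) and the forward implication of (3). Conversely, let $(L,U)$ and $(L',U')$ have the same type, and let $\Delta',O'$ correspond to the second cut. By Lemma~\ref{lem:segments} there are bi-bounded order isomorphisms $L\to L'$ and $U\to U'$. Their union is a bi-bounded automorphism $\phi$ of $X$. Then $\psi=\exp\circ\,\phi_*\circ\log$ is a bi-bounded automorphism of the ordered group $\M$ sending $\Delta$ onto $\Delta'$. The field automorphism $\psi_*$ of $\T$ sends $O$ onto $O'$.

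The last assertion follows from Lemma~\ref{lem:types}.
\end{proof}

\section{Omega-fields with a shift}

We now turn to fields which need not be closed under infinite sums or truncations. An \emph{exponential} on an ordered field $K$ is an isomorphism of ordered groups $(K,+)\to(K^{>0},\cdot)$.

\begin{defn}
A \emph{shift} on an ordered field $K$ is an automorphism $\tau$ of the ordered field, together with a positive infinite element $y$, such that the elements $y_n=\tau^n(y)$, $n\in\Z$, satisfy:
\begin{enumerate}
\item $y_n\prec y_{n+1}$ for all $n$;
\item every positive infinite element of $K$ lies between two of the $y_n$.
\end{enumerate}
\end{defn}

The following lemma is the analogue of Kulikov's criterion mentioned in the introduction.

\begin{lemma}\label{lem:split}
Let $V$ be a $\sigma$-discrete ordered $\Q$-vector space. Let $(V_n)_{n\in\Z}$ be an increasing sequence of convex subspaces with union $V$ and intersection $0$. Then
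\[
V\cong\bigoplus_{n\in\Z}V_{n+1}/V_n
\]
as ordered groups, where the sign of an element of the direct sum is that of its highest non-zero component.
\end{lemma}
\begin{proof}
Write $V$ as an increasing union of discrete subgroups $D_k$. Each positive $\varepsilon$ lies outside some $V_n$, and then $V_n\subseteq(-\varepsilon,\varepsilon)$. So for each $k$ there is $n$ with $D_k\cap V_n=0$. This remains true if we replace $D_k$ by its $\Q$-span, so assume that $D_k$ is a subspace.

For each $n$, choose subspaces $H_{n,0}\subseteq H_{n,1}\subseteq\cdots$ with
\[
D_k\cap V_{n+1}=H_{n,k}\oplus(D_k\cap V_n).
\]
This is possible because $H_{n,k}\cap V_n=0$, so that $H_{n,k}$ extends to a complement at the next stage. Put $H_n=\bigcup_kH_{n,k}$. Then $V_{n+1}=H_n\oplus V_n$.

Given $f\in D_k\cap V_{m+1}$, subtract suitable elements of $H_{m,k},H_{m-1,k},\dots$ in turn. The remainders lie in $D_k\cap V_m,\ D_k\cap V_{m-1},\dots$, so they vanish after finitely many steps. Thus $V=\bigoplus_nH_n$. By convexity of the $V_n$, the order is as stated.
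\end{proof}

\begin{thm}\label{thm:shift}
Let $K$ be an ordered field with an exponential and a shift, whose additive group is $\sigma$-discrete. Then $K$ is an omega-field if and only if $vK$ is $\sigma$-discrete.
\end{thm}
\begin{proof}
Necessity is clear, so suppose that $vK$ is $\sigma$-discrete. Let $\cO$ be the convex hull of $\Z$ in $K$. We first recall why $K/\cO\cong vK$ (see \cite[Ch.~1]{Kuhlmann}). After rescaling its argument, the exponential sends $1$ to $2$. It then maps $\cO$ onto the convex hull of $2^\Z$, which is $\{f>0:f\asymp1\}$. It therefore suffices to prove that $K\cong K/\cO$.

For $a>0$, let $I(a)=\{f\in K:f\prec a\}$, a convex $\Q$-subspace of $K$. Put
\[
P_n=I(y_{n+1})/I(y_n).
\]
The automorphism $\tau^n$ induces an isomorphism of ordered groups $P_0\cong P_n$.

The subspaces $I(y_n)/\cO$ of $K/\cO$ have union $K/\cO$ and intersection $0$, by the definition of a shift. Lemma~\ref{lem:split} gives $K/\cO\cong\bigoplus_\Z P_0$.

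In $K$, consider instead
\[
V_n=I(y_n/y_0),\qquad V_{-n}=I(y_0/y_n)\qquad(n\ge0).
\]
The elements $y_n/y_0$ are cofinal in $K$, so these subspaces have union $K$ and intersection $0$. For $n\ge0$, multiplication by $y_0$ induces $V_{n+1}/V_n\cong P_n$. Multiplication by $y_ny_{n+1}/y_0$ induces $V_{-n}/V_{-n-1}\cong P_n$. Lemma~\ref{lem:split} now gives $K\cong\bigoplus_\Z P_0$ as well.
\end{proof}

\begin{cor}\label{cor:subfields}
Every non-archimedean subfield $K$ of $\T$ with $\exp(K)=K^{>0}$ and $S(K)=K$ is an omega-field.
\end{cor}
\begin{proof}
Take a positive infinite $y\in K$, and $k\ge1$ with $\x_{-k}<y<\x_k$. Let $\tau=S^{2k+1}$. Then
\[
\x_{n(2k+1)-k}<y_n<\x_{n(2k+1)+k}.
\]
Together with Remark~\ref{rem:size}, this shows that $(\tau,y)$ is a shift on $K$.

Let $D_m=K\cap\Hahn{\fN_{2m,\x_{-m}}}$, and take $n$ large relative to $m$. By Remark~\ref{rem:size}, the positive elements of $D_m$ exceed $1/y_n$, and its positive infinite elements exceed $y_{-n}$. So $D_m$ is discrete in $K$, and its image is discrete in $K/\cO\cong vK$. Both groups are thus $\sigma$-discrete, and Theorem~\ref{thm:shift} applies.
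\end{proof}

\begin{example}
Corollary~\ref{cor:subfields} applies to the following fields.
\begin{enumerate}
\item The smallest subfield of $\T$ containing $\R(\x)$ and closed under $\exp$ and $\log$.
\item The field of grid-based transseries, which is closed under $\exp$, $\log$ and composition \cite[Ch.~4, 5]{vdH}.
\item The field of transseries which are differentially algebraic over $\R$. It is closed under $\exp$, $\log$, $S$ and $S^{-1}$ by the chain rule.
\item The Hardy fields of germs at $+\infty$ of functions definable in $\R_{\exp}$ and in $\R_{\mathrm{an},\exp}$. Indeed, $\T$ is an elementary extension of both structures \cite{DMM97}, so each Hardy field is isomorphic to the corresponding definable closure of $\R\cup\{\x\}$ in $\T$. This closure is $S$-invariant, because $S$ is an automorphism of the structure and $\x$, $e^\x$ are interdefinable.
\end{enumerate}
\end{example}

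\begin{rem}
For $K=\T$ the argument yields an omega-map in closed form, in general different from that of Theorem~\ref{thm:main}. Let $f_{\ge1}$ be the part of $f$ with monomials $\ge1$. Let $f_{[n]}$ be the part with monomials in $[\x/\x_{n+1},\x/\x_n)$; it vanishes for large $n$. Then
\[
f\longmapsto\exp\Big(\x f_{\ge1}+\sum_{n\ge0}S^{-2n-1}\big(\x^{-1}\x_n\x_{n+1}f_{[n]}\big)\Big)
\]
is an omega-map. Indeed, on monomials the expression in parentheses maps $[1,+\infty)$ onto $[\x,+\infty)$, and $[\x/\x_{n+1},\x/\x_n)$ onto $[\x_{-n-1},\x_{-n})$. This is an order isomorphism $\M\to\M^{>1}$. It is bi-bounded, since a bounded set meets only finitely many of these intervals on either side.
\end{rem}

Finally, we show that the condition on $vK$ in Theorem~\ref{thm:shift} can fail. Let $\mathfrak L$ be the group generated by the monomials $\x_{-k}^r$, for $k\in\N$ and $r\in\R$. The field of EL-series over $\mathfrak L$ \cite{Kuhlmann,KT} is
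\[
E=\bigcup_nE_n,\qquad E_0=\Hahn{\mathfrak L},\qquad E_{n+1}=\Hahn{\exp(E_n^\uparrow)},
\]
where $\uparrow$ denotes the series all of whose monomials are $>1$. It is an exponential field extending $\T$, its group of monomials is $\exp(E^\uparrow)$, and the substitution $\x\mapsto e^\x$ extends to an automorphism of $E$. Kuhlmann and Tressl \cite{KT} proved that $E$ does not embed in $\T$ as an exponential field.

\begin{prop}\label{prop:EL}
The additive group of $E$ is $\sigma$-discrete, but $vE$ is not. Hence $E$ is not an omega-field.
\end{prop}
\begin{proof}
Every element of $E_n$ is $\prec\x_{n+1}$. This is clear for $n=0$, and $g\prec\x_{n+1}$ implies $e^g\prec\x_{n+2}$, which gives the inductive step. As $E_n$ is a field, its positive elements exceed $1/\x_{n+1}$. So each $E_n$ is discrete in $E$.

Every positive infinite element of $E_n$ exceeds some $\x_{-k}$. Again this is clear for $n=0$, and $g>\x_{-k-1}$ implies $e^g>\x_{-k}$. Thus $(\x_{-k})_{k\in\N}$ is coinitial among the infinite monomials of $E$. All the series $\sum_kr_k\x_{-k}$ belong to $E_0^\uparrow$. By Lemma~\ref{lem:baire}, the group $vE\cong E^\uparrow$ is not $\sigma$-discrete.
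\end{proof}

\end{document}
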